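# Composing Generalized Noninterference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized noninterference (GNI) is the classical confidentiality requirement for nondeterministic systems. McCullough showed in the 1980s that it is lost when secure components are connected with feedback. A sequence of ever weaker composable strengthenings followed: restrictiveness, forward correctability, and weakened forward correctability. Whether this sequence has an end has remained open. We settle the question for two-level event systems. For McCullough's causal definition of GNI, there is a weakest composable strengthening that admits the restrictive systems. It is defined by a game and is strictly weaker than all three known properties. For McLean's interleaving definition of GNI, no weakest composable strengthening exists. The new property is EXPTIME-complete for finite-state systems. It is $\Pi^1_1$-complete for systems with decidable trace sets, so no first-order closure condition on traces can express it.

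## 1 Introduction

Generalized noninterference [8,9] requires that a secret input never changes what a public observer may see next. Let $F(\alpha)$ be the set of public observations that can follow the trace $\alpha$ without further secret inputs. GNI demands that
$$F(\alpha x)=F(\alpha)\qquad\text{for all traces }\alpha\text{ and all secret inputs }x.$$
The equation hides an existential quantifier. For every continuation of $\alpha$ there must exist a continuation of $\alpha x$ that looks the same. This continuation may use secret outputs to *correct* the effect of $x$.

Corrections are the reason why GNI does not compose [9]. Consider a device that is upset by a secret input $y$ and calms down by emitting a secret output $o$. If the public input $a$ arrives while it is calm, a public event $b$ becomes possible. The device satisfies GNI, since it can always emit $o$ just before $a$. Now connect it to a partner that, once it has received a secret $s$, sends $a$ only if it has sent $y$ since the latest $o$. The partner alone reveals nothing. In the combined system, however, the two components correct each other forever, and observing $b$ proves that $s$ did not precede $a$.

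A class of systems that is closed under such connections is called a *hook-up property*. McCullough proposed restrictiveness [8,9]. Johnson and Thayer found the weaker forward correctability [6], and Mantel weakened it once more [7]. Each step certifies more components as safe to connect, and each is only a sufficient condition. This leaves a basic question open: is there a weakest hook-up property that guarantees GNI, and if so, what is it?

In this paper, we answer the question by letting the correction be chosen in a game. The system is told the entire future observation that it has to preserve. An opponent may answer each of its secret outputs with a burst of secret inputs. The system wins if it reaches a moment at which the opponent is silent and the next public input does no harm. We call GNI systems that always win *strategically correctable*. The earlier properties let the system win after a single burst, whereas we put no bound on the number of rounds. We prove the following.

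- Strategic correctability is a hook-up property. It contains every hook-up property for GNI that admits the restrictive systems (Section 3). Some assumption of this kind is necessary.
- If GNI is read in McLean's weaker, interleaving sense [10], there is no weakest hook-up property (Section 4).
- Strategic correctability is EXPTIME-complete for finite-state systems and $\Pi^1_1$-complete for decidable trace sets (Section 5).

**Related Work.** The closest result is Mantel's theorem on weakened forward correctability [7]. To our knowledge, this is the weakest hook-up property for GNI known in this model that admits the restrictive systems. Our Lemma 2 merges two traces from left to right, as in the zipping arguments of [6,7]. Other results restrict the connection instead of the components [10,17]. Rafnsson and Sabelfeld [12] give composable conditions for interactive programs.

Quantifying over the strategies of a high-level user goes back to Wittbold and Johnson [16]. Millen [11] studied hook-up in their synchronous setting, and Focardi and Gorrieri [5] quantify over high-level processes in a process algebra. In the asynchronous model considered here, a component can interrupt its partner at any time. Section 4 shows that this alone can rule out a weakest property.

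The technique of treating an existential trace quantifier as a player who is informed about the future is used by Coenen et al. [3] to verify HyperLTL formulas. There the game is a proof method for a given property, while here it defines the property. Decision procedures are known for trace-based closure conditions [4] and for synchronous strategy-based notions [1]. Our upper bound uses the subset construction for games with incomplete information [13].

## 2 Preliminaries

Every event is either *high* or *low*, and we write $H$ and $L$ for the two sets of events. For a word $w$ and a set $A$, the word $w|A$ is obtained by deleting all events outside $A$. The *view* of $w$ is $w|L$.

**Event Systems.** A *system* $S=(E,I,O,T)$ consists of a finite set $E$ of events, disjoint sets $I,O\subseteq E$ of inputs and outputs, and a nonempty prefix-closed set $T\subseteq E^*$ of traces. Systems are *input-total*: $\alpha c\in T$ for all $\alpha\in T$ and $c\in I$. Events outside $I\cup O$ are *internal*. We write
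$$HI=H\cap I,\qquad HO=H\cap O,\qquad LI=L\cap I,\qquad N=(H\cap E)\setminus I,$$
and add a subscript $i$ when these sets belong to a system $S_i$. When we describe a system by states and transitions, its traces are the labels of the paths from the initial state. Every input for which no transition is given leaves the state unchanged.

Systems $S_1$ and $S_2$ are *compatible* if every shared event is an input of one and an output of the other. Their *hook-up* $S_1\parallel S_2$ has the events $E_1\cup E_2$. Its inputs and outputs are the unshared inputs and outputs of the components. Its traces are the words $\gamma$ with $\gamma|E_1\in T_1$ and $\gamma|E_2\in T_2$. The hook-up is again input-total.

**Generalized Noninterference.** For $\alpha\in T$, let
$$F(\alpha)=\{\,\beta|L \;:\; \alpha\beta\in T \text{ and }\beta\text{ contains no high input}\,\}.$$
Then $\epsilon\in F(\alpha)$, and for every low event $e$,
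$$e\lambda\in F(\alpha)\iff \text{there is }\nu\in N^*\text{ with }\alpha\nu e\in T\text{ and }\lambda\in F(\alpha\nu e).\tag{1}$$
A system satisfies *GNI* if $F(\alpha x)=F(\alpha)$ for all $\alpha\in T$ and $x\in HI$. This is McCullough's causal notion, in which corrections come after the perturbation. In Mantel's framework [7] it is the conjunction of backwards-strict deletion and insertion of high inputs.

**Lemma 1.** *If $S$ satisfies GNI and $\alpha\beta\in T$, then $\beta|L\in F(\alpha)$.*

*Proof.* We use induction on $|\beta|$. The empty word is trivial. If $\beta=c\beta'$, then $\beta'|L\in F(\alpha c)$. If $c$ is a high input, then $F(\alpha c)=F(\alpha)$. Otherwise we prepend $c$ to a witness for $\beta'|L$. ∎

McLean [10] uses two weaker notions. A system satisfies *interleaving GNI* if, for every $t\in T$ and every word $u$ over $(L\cap E)\cup HI$ with $u|L=t|L$, some trace projects to $u$ on these events. It satisfies *generalized noninference* if $t|L\in F(\epsilon)$ for every $t\in T$.

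GNI implies interleaving GNI. To see this, read $u$ from left to right and keep the remaining view in $F(\alpha)$, where $\alpha$ is the trace built so far. Lemma 1 starts the construction, GNI handles high inputs, and (1) handles low events. Interleaving GNI implies generalized noninference by taking $u=t|L$.

**Hook-Up Properties.** A *hook-up property for* a class $\mathcal X$ of systems is a subclass of $\mathcal X$ that contains the hook-up of any two compatible members. Weaker means larger.

A GNI system is *forward correctable* [6] if $F(\alpha a)=F(\alpha xa)$ for all $\alpha\in T$, $x\in HI$ and $a\in LI$. It satisfies *weakened forward correctability* (WFC) [7] if only
$$F(\alpha a)\subseteq F(\alpha xa)\tag{2}$$
is required. We recall the following result for comparison. Our proofs do not depend on it.

**Theorem 1 (Known hook-up properties [6,7,8,9]).** *Restrictiveness, forward correctability and WFC are hook-up properties for GNI, and each implies the next.*

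We call a system *blank* if $F(\alpha)=(L\cap E)^*$ for all $\alpha\in T$. Every view of a blank system is possible at every moment. Blank systems are clearly forward correctable. They are also restrictive, by the unwinding relation that identifies all states.

## 3 Hook-Up with Strategic Correction

### 3.1 Composing Correctable Systems

A *history* of $S$ is a word over $HI\cup HO$. For a word $\beta$ of high events of $S$, let $\hat\beta=\beta|(HI\cup HO)$.

**Definition 1 (Opponent).** An *opponent* for $S$ is a function $\eta$ from histories to $HI\cup\{\bot\}$ such that, for every history $h$, the sequence $x_1=\eta(h)$, $x_2=\eta(hx_1),\dots$ reaches $\bot$. The inputs before $\bot$ form the *burst* after $h$.

A word $\beta$ of high events *obeys* $\eta$ if $\eta(\hat\beta')=x$ for every prefix $\beta'x$ of $\beta$ with $x\in HI$. It is a *play* of $\eta$ if, in addition, $\eta(\hat\beta)=\bot$.

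The opponent does not see internal events, and the system may interrupt a burst with an output.

**Definition 2 (Strategic correctability).** Let $a\in LI$. The system $S$ is *$a$-correctable* if, for every $\alpha\in T$, every $\lambda$ with $a\lambda\in F(\alpha)$, and every opponent $\eta$, there is a play $\beta$ of $\eta$ such that
$$\alpha\beta\in T\quad\text{and}\quad\lambda\in F(\alpha\beta a).$$
The class SC of *strategically correctable* systems consists of the GNI systems that are $a$-correctable for all $a\in LI$.

**Example 1.** For $n\in\{1,2,\dots,\infty\}$, the system $R_n$ has a high input $y$, a high output $o$, a low input $a$ and a low internal event $b$. It starts in $\mathit{calm}_n$ and has the transitions
$$\mathit{calm}_i\xrightarrow{y}\mathit{upset}_{i-1}\ \ (i\ge1),\qquad \mathit{upset}_i\xrightarrow{o}\mathit{calm}_i,$$
$$\mathit{calm}_i\xrightarrow{a}\mathit{open},\qquad \mathit{upset}_i\xrightarrow{a}\mathit{closed},\qquad \mathit{open}\xrightarrow{b}\mathit{open},$$
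where $\infty-1=\infty$. Before the first $a$, the set $F$ is always $\{\epsilon\}\cup a\{a,b\}^*$. After it, inputs have no effect. Hence $R_n$ satisfies GNI.

Let $n$ be finite. After the first $a$, the burst of the opponent is itself a suitable play. Before the first $a$, the system waits for the end of each burst and emits $o$ if it is upset. This happens at most $n$ times, so the play ends in a calm state. Hence $R_n\in\mathrm{SC}$.

The system $R_\infty$ is not in SC. Take $\alpha=\epsilon$, $\lambda=b$, and the opponent that sends $y$ exactly after the histories that lead to the calm state. Every play that is a trace ends in the upset state.

**Theorem 2 (Comparison with forward correctability).** *WFC is strictly contained in SC.*

*Proof.* Let $S$ satisfy WFC, let $a\lambda\in F(\alpha)$, and let $\eta$ be an opponent. By (1), there is $\nu\in N^*$ with $\alpha\nu\in T$ and $\lambda\in F(\alpha\nu a)$. Let $\xi$ be the burst after $\hat\nu$. Then $\nu\xi$ is a play. Applying (2) once for each event of $\xi$ gives $\lambda\in F(\alpha\nu\xi a)$.

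The system $R_1$ is in SC, but it violates (2), because $b\in F(a)\setminus F(ya)$. ∎

The key observation for composition is that every GNI system that is about to send a low event acts as an opponent of the receiver.

**Lemma 2 (Views of a hook-up).** *Let $S_1,S_2$ be compatible GNI systems. Suppose that each is $a$-correctable for every low input $a$ that it shares with the other. Then every trace $\gamma$ of $S=S_1\parallel S_2$ satisfies*
$$F(\gamma)=\{\lambda\in(L\cap E)^* : \lambda|E_1\in F_1(\gamma|E_1)\text{ and }\lambda|E_2\in F_2(\gamma|E_2)\}.\tag{3}$$
*In particular, $S$ satisfies GNI.*

*Proof.* The inclusion $\subseteq$ follows from Lemma 1. We prove $\supseteq$ by induction on $|\lambda|$, for all $\gamma$ simultaneously. The empty word is trivial.

Let $\lambda=e\mu$, and write $\gamma_i=\gamma|E_i$ and $\mu_i=\mu|E_i$. It suffices to find a word $\nu$ over $N_1\cup N_2$ such that $\gamma\nu e\in T$ and $\mu_i\in F_i((\gamma\nu e)|E_i)$ for $i=1,2$. Indeed, $\nu$ contains no input of $S$, so the induction hypothesis and (1) then give $e\mu\in F(\gamma)$. Up to symmetry, there are two cases.

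*Case 1: $e\in E_1\setminus E_2$.* By (1), there is $\nu\in N_1^*$ with $\gamma_1\nu e\in T_1$ and $\mu_1\in F_1(\gamma_1\nu e)$. The word $\nu|E_2$ consists of high inputs of $S_2$. So $S_2$ accepts it, and $F_2$ does not change.

*Case 2: $e\in I_1\cap O_2$.* A *plan* for $\delta\in T_2$ is a word $p\in N_2^*$ with $\delta pe\in T_2$ and $\mu_2\in F_2(\delta pe)$. By (1), $\delta$ has a plan if and only if $e\mu_2\in F_2(\delta)$.

We define an opponent $\eta$ for $S_1$ by recursion. Each history $h$ that obeys $\eta$ receives a trace $\delta_h\in T_2$ and a plan $p_h$ for it. The value $\eta(h)$ is the first shared event in $p_h$, or $\bot$ if there is none. Such an event is a high input of $S_1$.

- Let $\delta_\epsilon=\gamma_2$, with any plan.
- If $\eta(h)=x$, write $p_h=qxp'$, where $q$ has no shared event. Let $\delta_{hx}=\delta_hqx$ and $p_{hx}=p'$.
- For a shared output $o\in HO_1$, let $\delta_{ho}=\delta_ho$. By GNI, $F_2(\delta_ho)=F_2(\delta_h)$, so we can choose a plan $p_{ho}$.
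- An unshared output $o\in HO_1$ changes neither the trace nor the plan.

On all other histories, $\eta$ is $\bot$. Bursts are finite because each of their inputs shortens the plan.

Since $S_1$ is $e$-correctable, there is a play $\beta$ of $\eta$ with $\gamma_1\beta\in T_1$ and $\mu_1\in F_1(\gamma_1\beta e)$. We obtain $\nu$ from $\beta$ by inserting the corresponding word $q$ before each input $x$, and appending $p_{\hat\beta}$. This last plan has no shared event, because $\eta(\hat\beta)=\bot$. Thus
$$\nu|E_1=\beta\qquad\text{and}\qquad\gamma_2(\nu|E_2)=\delta_{\hat\beta}\,p_{\hat\beta}.$$
Every input of $S_1$ in $\nu$ is an output of $S_2$, so $\nu$ is a word over $N_1\cup N_2$ with the required properties.

Finally, a high input $x$ of $S$ is an input of one component and does not belong to the other. The right-hand side of (3) is therefore the same for $\gamma$ and $\gamma x$. ∎

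**Theorem 3 (Hook-up).** *SC is a hook-up property for GNI.*

*Proof.* Let $S_1,S_2\in\mathrm{SC}$ be compatible. By Lemma 2, $S=S_1\parallel S_2$ satisfies GNI and (3). Let $a$ be a low input of $S$, say $a\in I_1\setminus E_2$. Let $a\lambda\in F(\gamma)$, and let $\eta$ be an opponent for $S$. By (3),
$$a(\lambda|E_1)\in F_1(\gamma|E_1)\qquad\text{and}\qquad\lambda|E_2\in F_2(\gamma|E_2).$$
We let $S_2$ remain passive and turn $\eta$ into an opponent for $S_1$.

For a history $g$ of $S$, let $g^+$ be $g$ followed by the longest prefix of the burst after $g$ that consists of inputs of $S_2$. Then $\eta(g^+)$ is $\bot$ or an unshared input of $S_1$. We map histories of $S_1$ to histories of $S$ by
$$g(\epsilon)=\epsilon^+,\qquad g(hc)=\begin{cases}(g(h)\,c)^+&\text{if }c\text{ is unshared},\\ g(h)&\text{if }c\text{ is shared},\end{cases}$$
and set $\eta_1(h)=\eta(g(h))$. An infinite burst of $\eta_1$ would give an infinite burst of $\eta$, so $\eta_1$ is an opponent.

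Choose a play $\beta_1$ of $\eta_1$ with $(\gamma|E_1)\beta_1\in T_1$ and $\lambda|E_1\in F_1((\gamma|E_1)\beta_1a)$. Insert into $\beta_1$ the inputs of $S_2$ that $g$ inserts, each block at the start or directly after the event that triggers it. The result $\beta$ satisfies $\hat\beta=g(\hat\beta_1)$ and is a play of $\eta$.

All inputs in $\beta_1$ are unshared, so $\beta|E_2$ consists of high inputs of $S_2$. Hence $\gamma\beta\in T$, and $F_2$ is unchanged. Now (3) gives $\lambda\in F(\gamma\beta a)$. ∎

### 3.2 Testing with Blank Systems

We now prove the converse: every opponent can be implemented by a system that is itself beyond suspicion.

**Theorem 4 (Realizing opponents).** *If $S$ satisfies GNI and is not in SC, then there is a compatible blank system $B$ such that $S\parallel B$ violates GNI.*

*Proof.* Let $a,\alpha,\lambda,\eta$ witness that $S$ is not $a$-correctable, and let $s$ be a fresh high event. The system $B$ has the inputs $O\cup\{s\}$, the outputs $I$, and no internal events.

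Call a word $t$ over these events *armed* if it contains $s$ and has no low event after the first $s$. In that case, let $h(t)$ be the part of $t$ after the first $s$, with all further occurrences of $s$ deleted. The traces of $B$ are generated from $\epsilon$ by the following rules.

- An input of $B$ can always be appended.
- Any output can be appended to an unarmed trace.
- A high output $x$ can be appended to an armed trace $t$ if $\eta(h(t))=x$.
- A low output can be appended to an armed trace $t$ if $\eta(h(t))=\bot$.

The system $B$ is blank. An unarmed trace can be extended by any low word. An armed trace can be extended by the burst after $h(t)$, which consists of outputs of $B$, and then by any low word.

The only input of $S\parallel B$ is $s$. Every word over $I\cup O$ is a trace of $B$, so every trace of $S$ is a trace of $S\parallel B$. Therefore $a\lambda\in F_{S\parallel B}(\alpha)$.

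Suppose that also $a\lambda\in F_{S\parallel B}(\alpha s)$. Then $S\parallel B$ has a trace $\alpha s\beta a\rho$ in which $\beta$ is high, $\rho|L=\lambda$, and $\beta\rho$ does not contain $s$. The trace of $B$ is armed throughout $\beta$, so $\beta$ obeys $\eta$. Since $B$ then emits $a$, the word $\beta$ is a play. Moreover $\alpha\beta a\rho\in T$, and Lemma 1 gives $\lambda\in F(\alpha\beta a)$. This contradicts the choice of the witness. ∎

**Corollary 1 (The weakest hook-up property).** *SC is the weakest hook-up property for GNI that contains the blank systems. It is also the weakest one that contains the restrictive systems, and the weakest one that contains WFC.*

*Proof.* By Theorems 2 and 3, SC is a hook-up property for GNI that contains WFC, and with it the restrictive and the blank systems. By Theorem 4, a hook-up property for GNI that contains the blank systems has no member outside SC. ∎

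Corollary 1 needs some assumption about which systems are admitted.

**Proposition 1.** *There is no weakest property among all hook-up properties for GNI.*

*Proof.* Let $\mathcal C$ be the class of GNI systems without low outputs. Two compatible members share no low event. By Lemma 2, their hook-up satisfies GNI, and it has no low outputs. So $\mathcal C$ is a hook-up property. It contains $R_\infty\notin\mathrm{SC}$. By Corollary 1, no hook-up property for GNI contains both $\mathcal C$ and SC. ∎

## 4 Hook-Up without Causality

One might expect that a weaker security goal simply leads to a larger weakest hook-up property. This is not the case. Under interleaving GNI, a sender may rely on not being interrupted just before a low output. A member of SC may rely on interrupting. Each of the two conventions composes on its own, but they cannot be mixed.

**Definition 3.** The class $\mathcal Q$ consists of the systems that have a family of sets $G_\lambda\subseteq T$, indexed by the words $\lambda\in(L\cap E)^*$, with the following properties.

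- **(Q1)** $\epsilon\in G_{t|L}$ for all $t\in T$.
- **(Q2)** If $\alpha\in G_\lambda$ and $x\in HI$, then $\alpha x\in G_\lambda$.
- **(Q3)** If $\alpha\in G_{e\lambda}$ and $e\notin I$, then $\alpha\nu e\in G_\lambda$ for some $\nu\in N^*$.
- **(Q4)** If $\alpha\in G_{a\lambda}$ and $a\in LI$, then there is $\nu\in N^*$ such that $\alpha\nu\xi a\in G_\lambda$ for all $\xi\in HI^*$.

**Lemma 3.** *$\mathcal Q$ is a hook-up property for interleaving GNI, and it contains WFC.*

*Proof.* For a WFC system, take $G_\lambda=\{\alpha\in T:\lambda\in F(\alpha)\}$. Then (Q1) is Lemma 1, (Q2) is GNI, (Q3) follows from (1), and (Q4) follows from (1) and (2).

A member of $\mathcal Q$ satisfies interleaving GNI. Given $u$, start with (Q1) and read $u$ from left to right. Use (Q2) for high inputs, and (Q3), or (Q4) with $\xi=\epsilon$, for low events.

Let $S_1,S_2\in\mathcal Q$ be compatible, with families $G^1,G^2$. For their hook-up, define
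$$G_\lambda=\{\gamma:\gamma|E_i\in G^i_{\lambda|E_i}\text{ for }i=1,2\}.$$
Properties (Q1) and (Q2) hold componentwise. Let $\gamma\in G_{e\lambda}$. Up to symmetry, there are three cases.

1. The event $e$ is an unshared non-input of $S_1$. Take $\nu$ from (Q3) for $S_1$. The system $S_2$ absorbs $\nu|E_2$ by (Q2), so $\gamma\nu e\in G_\lambda$.
2. The event $e$ is an unshared input of $S_1$. Take $\nu$ from (Q4) for $S_1$, and let $\xi$ be any word of high inputs of the hook-up. Then $\xi|E_1$ is covered by (Q4), and $S_2$ absorbs $(\nu\xi)|E_2$ by (Q2). So $\gamma\nu\xi e\in G_\lambda$.
3. The event $e$ is in $I_1\cap O_2$. Take $\nu_1$ from (Q4) for $S_1$. The system $S_2$ absorbs $\nu_1|E_2$ by (Q2). From the resulting trace, take $\nu_2$ from (Q3) for $S_2$. Since $\nu_2|E_1\in HI_1^*$, we obtain $\gamma\nu_1\nu_2e\in G_\lambda$. ∎

**Theorem 5 (No weakest property without causality).** *Let $\mathcal X$ be any class between interleaving GNI and generalized noninference. There is no weakest hook-up property for $\mathcal X$, even among those that contain WFC.*

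*Proof.* Both SC and $\mathcal Q$ are hook-up properties for $\mathcal X$ that contain WFC. It suffices to find $P\in\mathcal Q$ such that $P\parallel R_1$ violates generalized noninference.

The system $P$ has high inputs $o$ and $s$, a high output $y$ and a low output $a$. It starts in $\mathit{idle}$ and has the transitions
$$\mathit{idle}\xrightarrow{y}\mathit{primed},\qquad \mathit{primed}\xrightarrow{a}\mathit{end},\qquad \mathit{primed}\xrightarrow{o}\mathit{end},$$
$$\mathit{idle}\xrightarrow{s}\mathit{free},\qquad \mathit{free}\xrightarrow{a}\mathit{end}.$$
Its views are $\epsilon$ and $a$. Let $G_\epsilon=T$, let $G_a$ be the set of traces that lead to $\mathit{idle}$ or $\mathit{free}$, and let all other $G_\lambda$ be empty. This family satisfies (Q1)–(Q4), so $P\in\mathcal Q$.

The hook-up $P\parallel R_1$ has the trace $sab$. In a trace without $s$, the event $a$ can only occur after $y$, with no $o$ in between. At that moment $R_1$ is upset, so $b$ never follows. Hence $ab\notin F(\epsilon)$. ∎

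The theorem also covers nondeducibility on high inputs [15], which lies between the two notions.

## 5 Decision Procedures and Complexity

**Finite-State Systems.** A finite-state system is given by a nondeterministic transition system in which every input is enabled in every state.

**Theorem 6 (Complexity for finite-state systems).** *Membership in SC is EXPTIME-complete. If a GNI system with $n$ states is not in SC, the system $B$ in Theorem 4 can be chosen with at most $2^n+2$ states.*

*Proof. Upper bound.* Let $Q$ be the set of states and $q_0$ the initial state. Write $K\cdot w$ for the set of states reachable from $K$ by the word $w$. Define $F(q)$ for states in the same way as for traces. Then $F(\alpha)$ is the union of the sets $F(q)$ with $q\in q_0\cdot\alpha$. Such a union is recognized by an automaton with $n$ states, obtained by deleting the high input transitions and making the other high transitions silent. Thus GNI reduces to exponentially many equivalence tests, each in exponential time.

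Let $Z_\lambda=\{q:\lambda\in F(q)\}$. We have $Z_\epsilon=Q$, and $Z_{e\lambda}$ consists of the states from which some word in $N^*e$ leads to $Z_\lambda$. All sets of this form can therefore be computed by saturation. Definition 2 depends on $\alpha$ and $\lambda$ only through $q_0\cdot\alpha$ and $Z_\lambda$, so there are exponentially many instances to check.

Fix one instance. Let $\mathrm{cl}(K)$ be the closure of $K$ under high internal transitions, and let $K\odot c=\mathrm{cl}(K\cdot c)$. For histories, put $K_\epsilon=\mathrm{cl}(q_0\cdot\alpha)$ and $K_{hc}=K_h\odot c$. Then $K_h$ is the set of states reached by the words $\alpha\beta$ with $\beta$ high and $\hat\beta=h$.

Call $K$ *exposed* if $(K\cdot a)\cap Z_\lambda=\emptyset$. An opponent refutes the instance exactly if $K_h$ is exposed for every history $h$ that is a play of it. For families $X,Y$ of subsets of $Q$, let $\Phi(X,Y)$ consist of the sets $K$ such that

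- $K\odot o\in Y$ for all $o\in HO$, and
- $K$ is exposed, or $K\odot x\in X$ for some $x\in HI$.

Let $\Psi(Y)$ be the least fixed point of $X\mapsto\Phi(X,Y)$, and let $W$ be the greatest fixed point of $\Psi$. The family $W$ is computable in exponential time. We claim that a refuting opponent exists if and only if $K_\epsilon\in W$.

Suppose that $K_\epsilon\in W$. Rank the members of $W=\Psi(W)$ by the stage at which they enter the least fixed point. If $K_h\in W$ is not exposed, let $\eta(h)$ be an input that lowers the rank. Otherwise let $\eta(h)=\bot$. Bursts are finite, obedient histories stay in $W$, and every play ends in an exposed set.

Conversely, let $\eta$ refute the instance, and let $Y=\{K_h:h\text{ obeys }\eta\}$. Appending an output to an obedient history keeps it obedient. Induction on the length of the burst after $h$ therefore shows $K_h\in\Psi(Y)$ for every obedient $h$. Hence $Y\subseteq\Psi(Y)$, and $K_\epsilon\in Y\subseteq W$.

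The opponent constructed above depends only on $K_h$. So $B$ needs one state for each subset of $Q$, one state before it is armed, and one state afterwards.

*Lower bound.* Consider the following game on a complete nondeterministic finite automaton $\mathcal N$ over $\Sigma_C\uplus\Sigma_W$ whose initial state $q_0$ is not accepting. In each round, Checker appends a letter of $\Sigma_C$ to a word, and then Writer appends a letter of $\Sigma_W$. Checker wins if $\mathcal N$ accepts the word after some round. This is a reachability game, so it is determined.

Deciding the winner is EXPTIME-hard. Take an alternating Turing machine with polynomial space [2]. We may assume that every configuration has successors numbered $0$ and $1$, and that every computation reaches an accepting or rejecting configuration, which then repeats. Writer is to write $c_0d_0c_1d_1\cdots$, where the $c_i$ are configurations of fixed length and the $d_i$ are bits. Checker's letters are bits from a separate alphabet. The automaton accepts if it finds one of the following:

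- an error in the format or in the initial configuration;
- a cell of $c_{i+1}$ that contradicts $d_i$ and the three corresponding cells of $c_i$;
- a universal $c_i$ for which $d_i$ differs from Checker's letter in the same round;
- a rejecting state.

It needs only polynomially many states, and Writer wins if and only if the machine accepts.

From $\mathcal N$ we build a system with high outputs $\Sigma_C\cup\{r\}$, high inputs $\Sigma_W$, a low input $a$ and a low internal event $b$. Its states are $(q,C)$ and $(q,W)$ for the states $q$ of $\mathcal N$, together with $\mathit{reset}$, $\mathit{open}$ and $\mathit{closed}$. It starts in $(q_0,C)$. The transitions are as follows.

- Letters of $\Sigma_C$ lead from $C$-states to $W$-states, and letters of $\Sigma_W$ lead from $W$-states to $C$-states, according to $\mathcal N$.
- The output $r$ leads from every $C$-state to $\mathit{reset}$. Every high input leads from $\mathit{reset}$ to $(q_0,C)$.
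- The input $a$ leads from $(q,C)$ to $\mathit{closed}$ if $q$ is not accepting. It leads from every other state, except $\mathit{closed}$, to $\mathit{open}$.
- The event $b$ loops at $\mathit{open}$.

All states other than $\mathit{open}$ and $\mathit{closed}$ have $F=\{\epsilon\}\cup a\{a,b\}^*$, so the system satisfies GNI. As in Example 1, only traces without $a$ matter for correctability. Each such trace leads only to $C$-states, only to $W$-states, or only to $\mathit{reset}$.

Suppose that Writer wins. Take $\alpha=\epsilon$ and $\lambda=b$. The opponent sends an arbitrary input at $\mathit{reset}$. At $W$-states it follows Writer's strategy on the word since the last reset. Otherwise it is silent. Every play that is a trace leads only to non-accepting $C$-states, so the system is not in SC.

Suppose that Checker wins, and fix any $\alpha$ without $a$ and any opponent. The system lets every burst finish. If a burst ends at a $W$-state or at $\mathit{reset}$, the play stops, and $a$ leads to $\mathit{open}$. If the first burst ends at a $C$-state, the system emits $r$, and from then on it follows Checker's strategy. The first input of each later burst performs the reset or is Writer's move, and the other inputs are ignored. Unless the play has stopped earlier, some burst ends with a run in an accepting $C$-state, from which $a$ leads to $\mathit{open}$. So the system is in SC. ∎

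**Systems with Decidable Trace Sets.** In finite-state systems, the fixed-point computation bounds the length of the game. In general there is no such bound.

**Theorem 7 (Complexity for decidable trace sets).** *For systems given by a decision procedure for their traces, membership in SC is $\Pi^1_1$-complete.*

*Proof.* Definition 2 has one universal quantifier over functions $\eta$. Everything else, including the finiteness of bursts, is arithmetical. So the problem is in $\Pi^1_1$.

For hardness, we use that it is $\Pi^1_1$-complete to decide whether a nonempty decidable tree $D\subseteq\mathbb N^*$ has no infinite branch [14]. We modify Example 1 by adding a high input $x$. The new system starts in $\mathit{calm}(\epsilon,0)$ and has the transitions
$$\mathit{calm}(\sigma,k)\xrightarrow{x}\mathit{calm}(\sigma,k+1),\qquad \mathit{upset}(\sigma)\xrightarrow{o}\mathit{calm}(\sigma,0),$$
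$$\mathit{calm}(\sigma,k)\xrightarrow{y}\begin{cases}\mathit{upset}(\sigma k)&\text{if }\sigma k\in D,\\ \mathit{done}&\text{otherwise.}\end{cases}$$
The input $a$ leads from upset states to $\mathit{closed}$, and from calm states and $\mathit{done}$ to $\mathit{open}$, where $b$ loops. The trace set is decidable, and GNI holds as in Example 1.

If $D$ has no infinite branch, the system waits for the end of each burst and emits $o$ if it is upset. Successive upset states descend in $D$, so the play ends in a state that is not upset. Hence the system is in SC.

If $D$ has an infinite branch $f$, consider the following opponent. After a history that leads to $\mathit{calm}(f(0)\cdots f(i-1),k)$, it sends $x$ if $k<f(i)$ and $y$ if $k=f(i)$. After all other histories it is silent. Its bursts are finite, and every play that is a trace ends in an upset state. So the system is not in SC. ∎

GNI, forward correctability and WFC are *first-order closure conditions*. They are expressed by quantifying over events and finite words, using the predicate $T$ and computable operations such as concatenation and projection.

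**Corollary 2.** *Every hook-up property for GNI that contains the blank systems and is a first-order closure condition is strictly stronger than SC.*

*Proof.* It is contained in SC by Corollary 1. On decidable trace sets it is arithmetical, so it differs from SC by Theorem 7. ∎

## 6 Conclusions

We have determined how far the composable strengthenings of generalized noninterference can be weakened. For the causal definition, the sequence that began with restrictiveness ends at strategic correctability. A GNI system has this property exactly if no restrictive partner can make it insecure. For the interleaving definition, there is no weakest property, because a system designer must choose between incompatible conventions about who may interrupt whom.

The use of a game cannot be avoided by a better closure condition, since no first-order condition on traces defines the same class. For finite-state components, the game can be solved in exponential time, and a GNI component that loses it comes with a finite-state partner that exhibits the leak. Our results concern finite traces and two security levels. We have not treated fairness constraints or larger security lattices.
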